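\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\s}{\mathcal{S}_2}
\newcommand{\sd}{\mathcal{S}_d}
\newcommand{\Pick}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\numberwithin{equation}{section}

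\begin{document}

\title[Generalized models via a single projection]
{Generalized models at a carapoint via a single projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Agler, Tully-Doyle and Young that a
Schur-class function on the bidisc has, at each carapoint on the torus, an inner
generalized model which is nontangentially continuous there. The generalized model is
obtained by projecting an ordinary model onto an explicit subspace. The proof assumes
only the existence of an ordinary model, and so applies to the Schur--Agler class in
any number of variables. We also give short derivations of the characterization of
slope functions and of the two-variable Nevanlinna representation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we simplify the proof of the main existence theorem of Agler,
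Tully-Doyle and Young \cite[Theorem 3.6]{ATY}. That theorem concerns a function $\ph$
in the Schur class of the bidisc which satisfies Carath\'eodory's condition at a point
$\tau$ of the torus. It says that the discontinuity at $\tau$ of a Hilbert space model
of $\ph$ can be transferred to an explicit operator-valued inner function.

Let $\sd$ denote the set of analytic functions on the polydisc $\D^d$ that are bounded
by $1$ in modulus. A {\em model} $(\L,v)$ of $\ph\in\sd$ consists of a separable Hilbert
space $\L$, equipped with orthogonal projections $P_1,\dots,P_d$ that sum to $1$, and an
analytic map $v:\D^d\to\L$ such that
\begin{equation}\label{model}
1-\cc{\ph(\mu)}\ph(\la)=\ip{v_\la}{v_\mu}-\ip{\la_Pv_\la}{\mu_Pv_\mu},
\qquad \la,\mu\in\D^d,
\end{equation}
where $\la_P=\la_1P_1+\dots+\la_dP_d$. Agler's theorem \cite{Ag} states that
{\em every function in $\s$ has a model}. It is the starting point of \cite{ATY}, and it
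is the only result that we quote in proving the existence theorem.

The idea of the proof is visible in the standard example \cite{AMY,TD}
\[
\ph(\la)=\frac{\la_1+\la_2-2\la_1\la_2}{2-\la_1-\la_2},\qquad
v_\la=\frac{\sqrt2}{2-\la_1-\la_2}\begin{pmatrix}1-\la_2\\1-\la_1\end{pmatrix}
\in\C\oplus\C.
\]
Here $v$ has no nontangential limit at $(1,1)$. However, the vectors $(1-\la_P)v_\la$
all lie on the diagonal of $\C\oplus\C$, and the projection of $v_\la$ onto the diagonal
is constant. The same recipe works for every model. After a rotation that takes $\tau$
to $\chi=(1,\dots,1)$, we put
\begin{equation}\label{recipe}
\M=\cc{\operatorname{span}}\,\{(1-\la_P)v_\la:\la\in\D^d\},\qquad u_\la=P_\M v_\la .
\end{equation}
The model equation survives the projection, since it can be written so that $v_\la$ is
paired only with vectors in $\M$. For the same reason, all nontangential cluster values
of $v$ at $\chi$ have the same projection onto $\M$. These two observations and one
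inequality give the required model (Theorem \ref{main}).

The proof in \cite{ATY} passes from the model to a realization $(a,\beta,\ga,D)$,
splits $\L$ along $\ker(1-D\tau_P)$, and eliminates one component of $v$ by a
calculation with operator matrices. It also quotes three results from the boundary
theory of Agler, McCarthy and Young
\cite[Corollary 5.7, Propositions 5.8 and 5.17]{AMY}. Agler, Evans, Lykova and Young
\cite{AELY} have since carried this program, together with the necessary parts of
\cite{AMY}, over to $d$ variables. The choice \eqref{recipe} makes the realization, the
operator matrices and the quoted boundary theory unnecessary. Our contribution is this
argument; the theorems themselves belong to \cite{AMY,ATY,AELY}.

Section \ref{carapoints} fixes terminology. Section \ref{models} contains the whole
proof of the existence theorem. The last two sections recover its two applications in
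\cite{ATY}: the description of slope functions in Section \ref{slopes} and the
Nevanlinna representation in Section \ref{nevanlinna}.

\section{Carapoints and nontangential limits}\label{carapoints}

Throughout, $\norm{\la}=\max_j|\la_j|$ for $\la\in\C^d$. A set $S\subset\D^d$
{\em approaches $\tau\in\T^d$ nontangentially} if $\tau$ lies in its closure and there
is a constant $c$ such that
\begin{equation}\label{nt}
\norm{\la-\tau}\le c\,(1-\norm{\la})\qquad\text{for all }\la\in S.
\end{equation}
If a function $F$ on $\D^d$ tends in norm to the same limit as $\la\to\tau$ in every
such set, we call this its {\em nontangential limit} and denote it by $F(\tau)$. A point
$\tau\in\T^d$ is a {\em carapoint} for a contractive analytic function $F$ on $\D^d$,
scalar or operator-valued, if
\[
\liminf_{\la\to\tau}\frac{1-\norm{F(\la)}}{1-\norm{\la}}<\infty .
\]
For scalar functions of one variable this is the hypothesis of the
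Julia--Carath\'eodory theorem. Versions of that theorem for the polydisc were found by
W\l odarczyk \cite{Wl}, Jafari \cite{Ja} and Abate \cite{Ab}. The Hilbert space approach
to it, by weak limits of model vectors, was developed by Sarason \cite{Sa} for the disc
and in \cite{AMY} for the bidisc. We borrow this device, but assume no results from
these works.

We write $\Pi$ and $\Ha$ for the open upper and right halfplanes. The {\em Pick classes}
$\Pick$ and $\Pick_2$ consist of the analytic functions with non-negative imaginary part
on $\Pi$ and $\Pi^2$ respectively.

\section{Existence of generalized models}\label{models}

The following notions come from \cite{ATY}.

\begin{definition}
A {\em generalized model} of $\ph\in\sd$ is a triple $(\M,u,I)$, where $\M$ is a
separable Hilbert space, $u:\D^d\to\M$ is analytic, $I$ is an analytic function on
$\D^d$ whose values are contractions on $\M$, and
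\begin{equation}\label{genmodel}
1-\cc{\ph(\mu)}\ph(\la)=\ip{(1-I(\mu)^*I(\la))u_\la}{u_\mu},\qquad\la,\mu\in\D^d.
\end{equation}
It is {\em inner} if the boundary values of $I$ are unitary almost everywhere on
$\T^d$. It has a {\em $C$-point} at $\tau\in\T^d$ if $u$ has a norm-continuous extension
to $S\cup\{\tau\}$ whenever $S$ approaches $\tau$ nontangentially.
\end{definition}

We first describe the inner functions that will occur, written in the form used in
\cite{AELY}.

\begin{lemma}\label{inner}
Let $\tau\in\T^d$ and let $Y_1,\dots,Y_d$ be positive operators with sum $1$ on a nonzero
Hilbert space. The formula
\begin{equation}\label{defI}
I(\la)=1-A(\la)^{-1},\qquad\text{where}\quad
A(\la)=\sum_{j=1}^d\frac{Y_j}{1-\bar\tau_j\la_j},
\end{equation}
defines a function that is analytic at each point $\la$ of the closed polydisc with
$\la_j\ne\tau_j$ for all $j$. At such a point, $\norm{I(\la)}<1$ if $\la\in\D^d$, and
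$I(\la)$ is unitary if $\la\in\T^d$. Moreover $\tau$ is a carapoint for $I$ and
$I(\tau)=1$.
\end{lemma}

\begin{proof}
We may take $\tau=\chi$. Recall that an operator with real part at least
$\varepsilon>0$ has an inverse of norm at most $1/\varepsilon$. At the points in
question,
\[
R:=A+A^*-1=\sum_j\frac{1-|\la_j|^2}{|1-\la_j|^2}\,Y_j\ge0 .
\]
Hence $A$ is invertible, $I$ is analytic, and
\[
1-I^*I=(A^*)^{-1}RA^{-1},\qquad 1-II^*=A^{-1}R(A^*)^{-1}.
\]
On $\D^d$ the operator $R$ is positive and invertible, so $\norm{I}<1$. On $\T^d$ it
vanishes, so $I$ is unitary.

Since $I(r\chi)=r$ for $0<r<1$, the point $\chi$ is a carapoint for $I$. Finally, for
$\la\in\D^d$ we have $\re\,(1-\la_j)^{-1}\ge(1-\norm\la)/\norm{\la-\chi}^2$ for each $j$,
and $\re A(\la)$ has the same lower bound. Thus \eqref{nt} implies
$\norm{1-I(\la)}\le c\norm{\la-\chi}$, and so $I(\chi)=1$.
\end{proof}

Here is the existence theorem. The case $d=2$ is \cite[Theorem 3.6]{ATY}, and the
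general case is the main result of \cite{AELY}.

\begin{theorem}\label{main}
Let $\ph\in\s$, or more generally let $\ph\in\sd$ have a model, and let $\tau\in\T^d$ be
a carapoint for $\ph$. Then $\ph$ has an inner generalized model $(\M,u,I)$ such that
\begin{enumerate}
\item $\tau$ is a $C$-point for $(\M,u,I)$;
\item $I$ is analytic at each $\la\in\T^d$ with $\la_j\neq\tau_j$ for all $j$;
\item $\tau$ is a carapoint for $I$ and $I(\tau)=1_\M$.
\end{enumerate}
The function $I$ has the form \eqref{defI}. In particular, when $d=2$ there is a positive
contraction $Y$ on $\M$ such that
\begin{equation}\label{defI2}
I(\la)=\frac{\bar\tau_1\la_1Y+\bar\tau_2\la_2(1-Y)-\bar\tau_1\bar\tau_2\la_1\la_2}
{1-\bar\tau_1\la_1(1-Y)-\bar\tau_2\la_2Y}.
\end{equation}
\end{theorem}

\begin{proof}
Rotate the variables so that $\tau=\chi$. Take any model $(\L,v)$ of $\ph$ and define
\[
x_\la=(1-\la_P)v_\la,\qquad \M=\cc{\operatorname{span}}\,\{x_\la:\la\in\D^d\},\qquad
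u_\la=P_\M v_\la,\qquad Y_j=P_\M P_j|_\M .
\]
If $\M=\{0\}$ then $v=0$ and $\ph$ is a unimodular constant, for which we may use instead
$\M=\C$, $u=0$, $Y_j=1/d$. So assume that $\M\ne\{0\}$, and define $A$ and $I$ by
\eqref{defI}. By Lemma \ref{inner}, $I$ is inner and satisfies (2) and (3). When $d=2$
and $Y=Y_1$,
\[
A(\la)^{-1}=\frac{(1-\la_1)(1-\la_2)}{1-\la_1(1-Y)-\la_2Y},
\]
which gives \eqref{defI2}. It remains to prove equation \eqref{genmodel} and
condition (1).

\smallskip
{\em The model equation.} Since $A(\la)$ is the compression of $(1-\la_P)^{-1}$ to $\M$
and $x_\la\in\M$, we have $A(\la)x_\la=u_\la$. Thus
\begin{equation}\label{shift}
\la_Pv_\la=v_\la-x_\la\qquad\text{and}\qquad I(\la)u_\la=u_\la-x_\la .
\end{equation}
Consequently, as $x_\la$ and $x_\mu$ lie in $\M$, equation \eqref{model} gives
\begin{align}
1-\cc{\ph(\mu)}\ph(\la)
&=\ip{v_\la}{x_\mu}+\ip{x_\la}{v_\mu}-\ip{x_\la}{x_\mu}\notag\\
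&=\ip{u_\la}{x_\mu}+\ip{x_\la}{u_\mu}-\ip{x_\la}{x_\mu}\label{linear}\\
&=\ip{u_\la}{u_\mu}-\ip{I(\la)u_\la}{I(\mu)u_\mu}.\notag
\end{align}
This is \eqref{genmodel}.

\smallskip
{\em The boundary vector.} Suppose that, along some sequence of points $\mu\to\chi$, we
have $\ph(\mu)\to\omega$ and $v_\mu\to\xi$ weakly. Then $\mu_Pv_\mu\to\xi$ weakly too, and
\eqref{model} yields
\begin{equation}\label{boundary}
1-\bar\omega\ph(\la)=\ip{x_\la}{\xi}\qquad\text{for all }\la\in\D^d.
\end{equation}
Such a sequence exists, with $|\omega|=1$. Indeed, \eqref{model} implies that
$(1-\norm\mu^2)\norm{v_\mu}^2\le1-|\ph(\mu)|^2$. The carapoint hypothesis therefore
provides a sequence $\mu\to\chi$ along which $v_\mu$ is bounded and $|\ph(\mu)|\to1$, and
we pass to a subsequence. Fix the resulting limits $\omega$ and $\xi_0$, and put
$u_\chi=P_\M\xi_0$. By the definition of $\M$,
\begin{equation}\label{unique}
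P_\M\xi=u_\chi\quad\text{for every $\xi\in\L$ that satisfies \eqref{boundary}.}
\end{equation}

\smallskip
{\em Continuity.} Let $S$ approach $\chi$ nontangentially, with constant $c$ in
\eqref{nt}, and let $\xi$ satisfy \eqref{boundary}. By \eqref{model} and
\eqref{boundary},
\[
\norm{v_\la-\xi}^2-\norm{\la_Pv_\la-\xi}^2
=1-|\ph(\la)|^2-2\re(1-\bar\omega\ph(\la))=-|\ph(\la)-\omega|^2\le0 .
\]
In terms of $e=v_\la-\xi$ this says that $\norm{e}^2\le\norm{\la_Pe-(1-\la_P)\xi}^2$.
Expanding the right side, we find that
\[
(1-\norm\la^2)\norm{e}^2\le
2\norm{\la-\chi}\sum_j|\ip{e}{P_j\xi}|+\norm{\la-\chi}^2\norm\xi^2 .
\]
Hence, for $\la\in S$,
\begin{equation}\label{key}
\norm{v_\la-\xi}^2\le2c\sum_j|\ip{v_\la-\xi}{P_j\xi}|+c\norm{\la-\chi}\norm\xi^2 .
\end{equation}

Take first $\xi=\xi_0$. The right side of \eqref{key} grows at most linearly with
$\norm{v_\la-\xi_0}$, so $v$ is bounded on $S$. Therefore $x_\la\to0$ and, by
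\eqref{boundary}, $\ph(\la)\to\omega$ as $\la\to\chi$ in $S$.

Now any sequence in $S$ that tends to $\chi$ has a subsequence along which $v_\la$ has a
weak limit $\xi$. As we saw above, this $\xi$ satisfies \eqref{boundary}, and hence also
\eqref{key}. The right side of \eqref{key} tends to $0$ along the subsequence, so
$v_\la\to\xi$ in norm, and $u_\la\to u_\chi$ by \eqref{unique}. Since $u_\chi$ does not
depend on the sequence, $u_\la\to u_\chi$ as $\la\to\chi$ in $S$. This proves (1).
\end{proof}

Equation \eqref{boundary} appears in \cite[Section 4]{AMY}. The two facts that we read
off from \eqref{key}, that $v$ is nontangentially bounded and that its weak nontangential
limits are norm limits, were first proved in
\cite[Corollary 5.7 and Proposition 5.8]{AMY}.

We record for later use what the proof says about a general $\tau$. The nontangential
limits $\ph(\tau)\in\T$ and $u_\tau\in\M$ exist, and
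\begin{equation}\label{attau}
1-\cc{\ph(\tau)}\ph(\la)=\ip{x_\la}{u_\tau},\qquad\text{where}\quad
x_\la=(1-I(\la))u_\la=A(\la)^{-1}u_\la .
\end{equation}
Unless $\ph$ is a unimodular constant, the vectors $x_\la$ span a dense subspace of $\M$.
This density also gives the realization obtained in \cite[Corollary 3.7]{ATY}.

\begin{corollary}\label{realization}
For the generalized model just constructed there are $a\in\C$, $\beta,\ga\in\M$ and a
contraction $Q$ on $\M$ such that $\ker(1-Q)=\{0\}$ and
\[
\ph(\la)=a+\ip{I(\la)(1-QI(\la))^{-1}\ga}{\beta},\qquad\la\in\D^d .
\]
\end{corollary}

\begin{proof}
We use the lurking isometry argument. By \eqref{genmodel}, the map
$1\oplus I(\la)u_\la\mapsto\ph(\la)\oplus u_\la$ extends to an isometry between closed
linear spans. Extend it by zero to a contraction
$L=\left[\begin{smallmatrix}a&1\otimes\beta\\ \ga\otimes1&Q\end{smallmatrix}\right]$ on
$\C\oplus\M$. Elimination of $u_\la$ gives the formula for $\ph$. If $\ph$ is a
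unimodular constant then $Q=0$. Otherwise, let $Q\eta=\eta$. Since $L$ is a contraction,
both $L$ and $L^*$ fix $0\oplus\eta$. Hence $\ip{u_\la}{\eta}=\ip{I(\la)u_\la}{\eta}$, so
$\eta$ is orthogonal to every $x_\la$, and $\eta=0$.
\end{proof}

The last step, applied to a realization $(a,\beta,\ga,D)$ of the ordinary model $(\L,v)$,
shows that $\N=\ker(1-D\tau_P)$ is orthogonal to $\M$. Thus $\M$ lies inside the space
$\N^\perp$ used in \cite{ATY}, whichever realization is chosen there.

\section{Slope functions}\label{slopes}

From now on $d=2$. Let $\chi$ be a carapoint for $\ph\in\s$; other points of $\T^2$ are
reached by rotation. An analytic function $h$ on $\C\setminus(-\infty,0]$ is the
{\em slope function} of $\ph$ at $\chi$ if
\begin{equation}\label{slope}
\lim_{t\to0+}\frac{\ph(\chi-t\de)-\ph(\chi)}{t}=\ph(\chi)\,\de_2\,h(\de_2/\de_1)
\qquad\text{for all }\de\in\Ha^2 .
\end{equation}
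The first half of the next theorem is from \cite{AMY}, and we deduce it as in
\cite[Section 4]{ATY}. The second half is \cite[Theorem 6.2]{ATY}. We construct the same
function $\ph$ as is found there, but use the reflection principle in place of an
integral representation of $h$.

\begin{theorem}
If $\chi$ is a carapoint for $\ph\in\s$, then $\ph$ has a slope function $h$ at $\chi$,
and $h,\,-zh\in\Pick$. Conversely, if $h,\,-zh\in\Pick$, then $h$ extends to the slope
function of some $\ph\in\s$ which has a carapoint at $\chi$ and satisfies $\ph(\chi)=1$.
\end{theorem}

\begin{proof}
For $\de\in\Ha^2$ the point $\chi-t\de$ tends nontangentially to $\chi$ as $t\to0+$, and
\[
A(\chi-t\de)^{-1}=t\de_2\bigl(1-Y+(\de_2/\de_1)Y\bigr)^{-1}.
\]
Since $u_{\chi-t\de}\to u_\chi$, equation \eqref{attau} gives \eqref{slope} with
\[
h(z)=-\ip{(1-Y+zY)^{-1}u_\chi}{u_\chi}.
\]
For $0\le s\le1$ the functions $-1/(1-s+sz)$ and $z/(1-s+sz)$ belong to $\Pick$. By the
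spectral theorem, so do $h$ and $-zh$.

Conversely, let $h,\,-zh\in\Pick$. If $h=0$, take $\ph=1$. Otherwise $h$ has no zeros in
$\Pi$, by the open mapping theorem, and $-h=e^g$ for an analytic function $g$ with
$-\pi\le\im g\le0$. The number $\arg z+\im g(z)$ lies in $(-\pi,\pi)$ and is an argument
of $-zh(z)$, so it is non-negative. Thus
\[
-\arg z\le\im g(z)\le0,\qquad z\in\Pi .
\]
In particular $\im g$ tends to $0$ at every point of $(0,\infty)$. By the reflection
principle \cite[Theorem 11.14]{Ru}, $g$ extends analytically to $\C\setminus(-\infty,0]$
with $g(\bar z)=\cc{g(z)}$. This extends $h$, and $\im g(z)$ lies between $0$ and
$-\arg z$ throughout the slit plane. It follows that
\[
f(\de)=-\de_2h(\de_2/\de_1)=\de_2\,e^{g(\de_2/\de_1)},\qquad\de\in\Ha^2,
\]
has an argument between $\arg\de_2$ and $\arg\de_1$. Hence $\re f>0$, and
\[
\ph(\la)=\frac{1-f(\zeta)}{1+f(\zeta)},\qquad\text{where }\
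\zeta_j=\frac{1-\la_j}{1+\la_j},
\]
defines a function in $\s$. As $f$ is analytic and $f(t\de)=tf(\de)$ for $t>0$, we have
$\ph(\chi-t\de)=1-tf(\de)+O(t^2)$. The case $\de=\chi$ shows that $\chi$ is a carapoint
with $\ph(\chi)=1$, and the general case is \eqref{slope}.
\end{proof}

\section{The two-variable Nevanlinna representation}\label{nevanlinna}

We finish with \cite[Theorem 7.3]{ATY}. Condition (1) below is one of the equivalent
conditions by which that paper defines $\infty$ to be a carapoint for $h$ with finite
value. Because the vectors $x_\la$ span a dense subspace, we can write down a symmetric
operator directly, with no Cayley transform of a realization. This is a halfplane form
of the lurking isometry argument; see \cite{BK} for arguments of this kind, and
\cite{ATY2,BK} for more general representations. We write $z_Y=z_1Y+z_2(1-Y)$.

\begin{theorem}
For a function $h:\Pi^2\to\C$ the following are equivalent.
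\begin{enumerate}
\item $h\in\Pick_2$ and $\liminf_{y\to\infty}y\im h(iy\chi)<\infty$.
\item There are $b\in\R$, a Hilbert space $\mathcal K$, a vector $\al\in\mathcal K$, a
positive contraction $Y$ on $\mathcal K$ and a densely defined self-adjoint operator $B$
on $\mathcal K$ such that
\[
h(z)=b-\ip{(B+z_Y)^{-1}\al}{\al},\qquad z\in\Pi^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For any $B$ and $Y$ as in (2), we have $\im z_Y\ge m:=\min_j\im z_j$. The closed operator
$B+z_Y$ and its adjoint are therefore bounded below by $m$. So $(B+z_Y)^{-1}$ exists, has
norm at most $1/m$ and is analytic on $\Pi^2$.

(2)$\Rightarrow$(1) With $k=(B+z_Y)^{-1}\al$ we have $\im h(z)=\ip{(\im z_Y)k}{k}\ge0$.
The bound on the inverse gives $y\im h(iy\chi)\le\norm\al^2$.

(1)$\Rightarrow$(2) If $h$ is a real constant, take $\al=0$. Otherwise define $\ph\in\s$
by
\[
\ph(\la)=\frac{h(z)-i}{h(z)+i},\qquad\text{where }\ z_j=i\,\frac{1+\la_j}{1-\la_j}.
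\]
Then $\ph$ omits the value $1$ and is not a unimodular constant. The point $\la=r\chi$
corresponds to $z=iy\chi$ with $y=(1+r)/(1-r)$, and for $0<r<1$,
\[
\frac{1-|\ph(r\chi)|}{1-r}\le y\,(1-|\ph(r\chi)|^2)
=\frac{4y\im h(iy\chi)}{|h(iy\chi)+i|^2}\le4y\im h(iy\chi).
\]
So $\chi$ is a carapoint for $\ph$. Let $(\M,u,I)$ and $Y$ be as constructed in Theorem
\ref{main}, and let $\omega=\ph(\chi)$. If $\omega$ were $1$, then \eqref{genmodel},
\eqref{attau} and the relation $I(r\chi)=r$ would give
\[
\im h(iy\chi)=\frac{1-|\ph(r\chi)|^2}{|1-\ph(r\chi)|^2}
=\frac{(1-r^2)\norm{u_{r\chi}}^2}{(1-r)^2|\ip{u_{r\chi}}{u_\chi}|^2}
\ge\frac{y}{\norm{u_\chi}^2},
\]
contrary to (1). Thus $\omega\ne1$, and we may define
\[
b=i\,\frac{1+\omega}{1-\omega}\in\R,\qquad \al=\frac{2i\,u_\chi}{1-\omega},\qquad
k_z=\frac{x_\la}{1-\ph(\la)} .
\]
We have $h(z)=2i(1-\ph(\la))^{-1}-i$, $z_Y=2iA(\la)-i$ and $u_\la=A(\la)x_\la$. With these
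substitutions, equations \eqref{attau} and \eqref{linear} become
\begin{equation}\label{halfplane}
h(z)=b-\ip{k_z}{\al},\qquad
h(z)-\cc{h(w)}=\ip{z_Yk_z}{k_w}-\ip{k_z}{w_Yk_w}
\end{equation}
for $z,w\in\Pi^2$. Substituting the first equation into the second, we obtain
\[
\ip{\al-z_Yk_z}{k_w}=\ip{k_z}{\al-w_Yk_w}.
\]
Since the vectors $k_w$ span a dense subspace of $\M$, this identity shows that
$B_0k_z=\al-z_Yk_z$ gives a well-defined symmetric linear operator $B_0$ on their span.
The operator $B_0\oplus(-B_0)$ on $\mathcal K=\M\oplus\M$ is densely defined and
symmetric, with equal deficiency indices. By von Neumann's theorem
\cite[Section X.1]{RS} it has a self-adjoint extension $B$. Replace $Y$, $\al$, $k_z$ by
$Y\oplus Y$, $\al\oplus0$, $k_z\oplus0$. Then $(B+z_Y)k_z=\al$, and (2) follows from the
first equation in \eqref{halfplane}.
\end{proof}

\end{document}
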